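# Sharp Rank Bounds for Radiative Transfer in Rough Media and a Near-Optimal Galerkin Alternating Projection Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error bounds for low-rank integrators assume that the dynamics stays close to the low-rank manifold. For radiative transfer in heterogeneous media, we determine how close it is. Let $\varepsilon$ be the Knudsen number and $d\ge2$ the dimension. If the scattering coefficient has Hölder regularity $s\ge0$, where $s=0$ means bounded and measurable, the best rank-$r$ error is at most $\varepsilon^{1+s}r^{-(2s+1)/(2d-2)}$, up to logarithms. We prove a matching lower bound for every rank-$r$ approximation. It holds with high probability in log-normal media of arbitrary contrast. A Galerkin Alternating Projection (GAP) scheme that retains a set of spherical harmonics attains the optimal energy error up to logarithms, uniformly in $\varepsilon$ and in time. It needs no CFL condition, no well-prepared data and no assumption on the solution.

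**Key words.** Kinetic equations, dynamical low-rank approximation, radiative transfer equation, singular value decay, asymptotic-preserving methods, random media

**MSC codes.** 35Q49, 65M15, 65M70, 41A46, 35R60

## 1. Introduction

The cost of a kinetic simulation is dominated by the dimension of phase space. Dynamical low-rank approximation (DLRA) [2] reduces it by representing the distribution function as a sum of $r$ products of spatial and angular functions. The projector-splitting integrator [3], the basis-update Galerkin integrator [4] and the recent GAP scheme of Ceruti, Crouseilles and Einkemmer [1] advance such a representation in time. The success of all these methods depends on how large $r$ must be.

The available theory mostly takes the answer as a hypothesis. The robust error bounds in [1, 4, 5, 6] require a Lipschitz right-hand side whose component normal to the low-rank manifold is small. The first requirement fails for transport, and the second is a property of the unknown solution. Asymptotic-preserving (AP) low-rank schemes [1, 7, 8, 9] exploit that the solution has rank $d+1$ up to $O(\varepsilon^2)$ in a smooth medium, which says nothing about convergence in $r$ at fixed $\varepsilon$. The methods of [11, 12] control the rank in terms of the singular values of the solution, whose decay remains an input. The review [10] lists both the low-rank property of kinetic solutions and error bounds for stiff problems as open.

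In this paper, we settle these questions, up to logarithms, for the periodic radiative transfer equation (RTE) in rough media. For a medium of regularity $s$, the best rank-$r$ error in $L^2$ of time, space and angle obeys the law

$$E_r(f)\approx\varepsilon^{1+s}\,r^{-\alpha},\qquad \alpha=\frac{2s+1}{2d-2}. \tag{1.1}$$

The upper bound holds for every such medium (Theorem 4.4). The lower bound holds for most realizations of a log-normal medium and every nonconstant smooth initial value (Theorem 5.4). For a Kolmogorov spectrum in three dimensions, that is $s=1/3$, the law reads $\varepsilon^{4/3}r^{-5/12}$. Collisions therefore make the solution compressible in any bounded medium. In a typical rough medium, however, the singular values decay only algebraically, and no adaptive basis improves on spherical harmonics by more than a logarithm. A modified GAP scheme attains the corresponding optimal energy error (Theorem 4.5).

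The closest earlier results concern the spherical harmonics method. The estimates in [13, 15] rely on regularity of the solution, and Chen and Hauck [14] obtain the error $O(\varepsilon^{N+1})$ in a homogeneous slab. The low-rank results in [16, 17] concern integral kernels and local solution operators. Our main tool is a gain of almost half a derivative in angle for arbitrary bounded attenuation. It is related to velocity averaging [18] and the transfer of regularity [19], which produce regularity in space instead. It also uses the mechanism behind Strichartz's multiplier theorem for characteristic functions [20]. Keeping prescribed functions in the angular basis is an idea from [21], also suggested in [1].

Section 2 introduces the problem and the scheme. Section 3 proves the angular regularity estimate, and Section 4 derives the upper bounds. Section 5 proves the lower bound.

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ in all variables of the function concerned. Thus $\|h\|$ includes time and $\|h(t)\|$ does not.

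## 2. The guarded GAP scheme

### 2.1. Radiative transfer in heterogeneous media

Let $d\ge2$. We equip $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $\mathbb S=S^{d-1}$ with normalized measures and write $\Pi$ for the angular average. For $0<\varepsilon\le1$ we consider

$$\partial_tf=\mathcal L(f):=-\frac1\varepsilon\,\Omega\cdot\nabla_xf+\frac{\sigma}{\varepsilon^2}(\Pi f-f),\qquad f(0)=f_0, \tag{2.1}$$

for $t>0$ and $(x,\Omega)\in\mathbb T^d\times\mathbb S$.

Let $\mathbb P_N$ be the space of polynomials of degree at most $N$ on $\mathbb S$, and let $\Pi_N$ be the orthogonal projector onto it. Its dimension $r_N$ is comparable to $N^{d-1}$. The word *degree* always refers to $\Omega$. Given $s\ge0$ and $m=\lfloor s\rfloor+1$, our assumptions concern only the data:

- **(a)** *Bounded medium:* $\sigma(t,x)$ is measurable and $0<\sigma_0\le\sigma\le M$.
- **(b)** *Regularity of the medium:* $\|\sigma(t,\cdot)\|_{C^s}\le M$, where $C^s$ means $W^{s,\infty}$ for integer $s$.
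- **(c)** *Initial value:* $f_0\in H^{m+1}(\mathbb T^d\times\mathbb S)$ has finite degree $l_0$.

The initial value may be far from isotropic. Constants solve (2.1) and have rank one, so we assume that $f_0$ has mean zero.

Set $\mathcal T=\varepsilon^2\partial_t+\varepsilon\,\Omega\cdot\nabla_x$. Then (2.1) is the case $F=0$ of

$$\mathcal Th+\sigma(I-\Pi)h=F,\qquad \Pi F=0. \tag{2.2}$$

Testing with $h$ gives the energy estimate

$$|||h|||:=\sup_{t\ge0}\|h(t)\|+\varepsilon^{-1}\|(I-\Pi)h\|\le C\big(\|h(0)\|+\varepsilon^{-1}\|F\|\big). \tag{2.3}$$

The best rank-$r$ error is

$$E_r(h)=\inf\{\|h-y\|:\ y(t)\text{ has rank at most }r\text{ in }(x,\Omega)\text{ for a.e. }t>0\}.$$

Both bases of $y$ may depend arbitrarily on time. Thus $E_r(h)^2$ is the time integral of the sum of the squared singular values of $h(t)$ beyond the $r$th. Clearly $E_{r+r'}(h+h')\le E_r(h)+E_{r'}(h')$.

### 2.2. The scheme

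The GAP scheme [1] predicts the angular basis in an L-step and then performs a Galerkin K-step. We reserve part of the basis for spherical harmonics. Let $N$ be the largest integer with $r_N\le r/2$, and let $\mathcal P_{\mathbf X}$ and $\mathcal P_{\mathbf V}$ be the orthogonal projectors onto the spatial and angular bases.

**Algorithm 2.1** (Guarded GAP scheme, one step from $t_n$ to $t_{n+1}$).

*Input:* $y_n=\mathbf X_n\mathbf S_n\mathbf V_n^\top$, with $y_0=f_0$.

1. Solve $\partial_t\ell=\mathcal P_{\mathbf X_n}\mathcal L(\ell)$ with $\ell(t_n)=y_n$.
2. Let $\mathbf V_{n+1}$ span $\mathbb P_N$ and the $r-r_N$ leading angular singular functions of $(I-\Pi_N)\ell(t_{n+1})$.
3. Solve $\partial_ty=\mathcal P_{\mathbf V_{n+1}}\mathcal L(y)$ with $y(t_n)=\mathcal P_{\mathbf V_{n+1}}y_n$.

*Return* $y_{n+1}=y(t_{n+1})$.

Step 3 is a symmetric hyperbolic system with a bounded zeroth-order term. It is well posed in $L^2$ and, as in [1], is solved exactly. Our analysis uses only that $\mathbf V_{n+1}$ contains $\mathbb P_N$. Step 1 may therefore be carried out approximately, for instance with a mollified spatial basis.

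## 3. Angular regularity in rough media

Let $1/4\le a<1/2$. On the sphere we use

$$\|u\|_{H^a}^2=\|u\|^2+\iint\frac{|u(\Omega)-u(\Omega')|^2}{|\Omega-\Omega'|^{d-1+2a}}\,d\Omega\,d\Omega'.$$

Uniformly in $a$, this is equivalent to $\sum_l(1+l)^{2a}\|u_l\|^2$, where $u_l$ is the spherical harmonic component of degree $l$. In particular, $\|(I-\Pi_N)u\|\le CN^{-a}\|u\|_{H^a}$.

Let $\mathcal H=L^2(\mathbb R\times\mathbb T^d;H^a(\mathbb S))$, with norm $\|\cdot\|_a$. Multiplication by a bounded function of $(t,x)$ is bounded on $\mathcal H$.

We write $A\lesssim B$ for $A\le C(1-2a)^{-\kappa}B$. The constants $C,\kappa$ may change from line to line and never depend on $a,\varepsilon,N$ or $r$.

Hats denote the Fourier transform in $(t,x)$, with dual variables $(\tau,k)$. We put

$$\zeta=(\varepsilon^2\tau,\varepsilon k),\qquad z=\varepsilon^2\tau+\varepsilon k\cdot\Omega .$$

The symbol of $\mathcal T$ is $iz$. The shift along rays, $S_\lambda h=h(t-\varepsilon^2\lambda,x-\varepsilon\lambda\Omega,\Omega)$, has symbol $e^{-i\lambda z}$. A *parallel* is a nonempty set $P=\{\Omega\in\mathbb S:e\cdot\Omega=\mu\}$ with $|e|=1$.

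**Lemma 3.1** (Hardy inequality). *Uniformly over all parallels,* $\|\operatorname{dist}(\cdot,P)^{-a}u\|\lesssim\|u\|_{H^a}$.

*Proof.* Let $\delta_j=\pi2^{-j}$, and let $u_j(\Omega)$ be the mean of $u$ over the geodesic ball $B(\Omega,\delta_j)$. Set

$$\omega_j^2=\delta_j^{1-d}\iint_{\operatorname{dist}(\Omega,\Omega')\le2\delta_j}|u(\Omega)-u(\Omega')|^2 .$$

Then $\sum_j2^{2aj}\omega_j^2\le C\|u\|^2_{H^a}$ and $\|u-u_n\|\le C\omega_n$.

Let $\Sigma_n=\{\operatorname{dist}(\cdot,P)\le\delta_n\}$. This set is foliated by round spheres of dimension $d-2$. For $j\le n$, it therefore meets any ball of radius $\delta_j$ in a set of measure at most $C\delta_n\delta_j^{d-2}$. We integrate

$$|u_{j+1}(\Omega)-u_j(\Omega)|^2\le C\delta_j^{2-2d}\iint_{B(\Omega,\delta_j)^2}|u(\Omega')-u(\Omega'')|^2$$

over $\Sigma_n$ and obtain $\|1_{\Sigma_n}(u_{j+1}-u_j)\|\le C2^{(j-n)/2}\omega_j$. Since $u_0$ is constant, telescoping gives

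$$2^{an}\|1_{\Sigma_n}u\|\le C2^{-(1/2-a)n}\|u\|+C\sum_{j\le n}2^{-(1/2-a)(n-j)}\,2^{aj}\omega_j .$$

Taking the $\ell^2$ norm in $n$ and applying Young's inequality proves the claim. ∎

A single shift $S_\lambda$ is unbounded on $\mathcal H$, but an integral of shifts is bounded.

**Lemma 3.2** (Integration along rays). *For every $L>0$,*

$$\Big\|\int_{-L}^LS_\lambda H_\lambda\,d\lambda\Big\|_a^2\lesssim L\int_{-L}^L\|H_\lambda\|_a^2\,d\lambda .$$

*Proof.* We fix $(\tau,k)$, absorb $e^{-i\lambda\varepsilon^2\tau}$ into $\hat H_\lambda$, and rescale $\lambda$. It then suffices to show, uniformly in $v\in\mathbb R^d$, that

$$u(\Omega)=\int_{-1}^1e^{-i\lambda v\cdot\Omega}h_\lambda(\Omega)\,d\lambda\quad\text{satisfies}\quad\|u\|_{H^a}^2\lesssim\int_{-1}^1\|h_\lambda\|_{H^a}^2\,d\lambda .$$

The function $b(\lambda)=\int_0^1e^{i\lambda\theta}d\theta$ satisfies $|b|\ge1/2$ on $[-1,1]$. Put $\Phi_\xi=\int_{-1}^1e^{-i\lambda\xi}h_\lambda\,b(\lambda)^{-1}d\lambda$. By Plancherel's theorem,

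$$\int_{\mathbb R}\|\Phi_\xi\|^2_{H^a}d\xi\le C\int_{-1}^1\|h_\lambda\|^2_{H^a}d\lambda .$$

With the zones $Z_\xi=\{\xi\le v\cdot\Omega<\xi+1\}$, we have

$$u(\Omega)=\int_{v\cdot\Omega-1}^{v\cdot\Omega}\Phi_\xi(\Omega)\,d\xi=\int_0^1\sum_{j\in\mathbb Z}1_{Z_{\theta+j}}(\Omega)\,\Phi_{\theta+j}(\Omega)\,d\theta .$$

For fixed $\theta$ the zones partition $\mathbb S$. Abbreviate them by $Z_j$, and the corresponding functions by $\Phi_j$.

In the squared $H^a$ norm of $\sum_j1_{Z_j}\Phi_j$, the $L^2$ term and the pairs of points in the same zone contribute at most $\sum_j\|\Phi_j\|_{H^a}^2$. Pairs in different zones contribute at most

$$4\sum_j\int_{Z_j}|\Phi_j(\Omega)|^2\int_{\mathbb S\setminus Z_j}\frac{d\Omega'}{|\Omega-\Omega'|^{d-1+2a}}\,d\Omega\le C\sum_j\|\operatorname{dist}(\cdot,\partial Z_j)^{-a}\Phi_j\|^2 .$$

Each $\partial Z_j$ lies in at most two parallels, so Lemma 3.1 bounds this by $\lesssim\sum_j\|\Phi_j\|^2_{H^a}$. Integration in $\theta$ completes the proof. ∎

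**Proposition 3.3** (Transport with rough attenuation). *Assume* (a) *on $\mathbb R\times\mathbb T^d$, and let $G\in\mathcal H$. The unique $L^2$ solution of $\mathcal Tw+\sigma w=G$ satisfies* $\|w\|_a+\|\mathcal Tw\|_a\lesssim\|G\|_a$.

*Proof.* The optical depth $D_\lambda=\int_0^\lambda S_{\lambda'}\sigma\,d\lambda'$ lies in $[\sigma_0\lambda,M\lambda]$. The operator $-(\mathcal T+\sigma)$ generates the semigroup $U_\lambda=e^{-D_\lambda}S_\lambda$ on $L^2$, and $w=\int_0^\infty U_\lambda G\,d\lambda$.

We first treat short rays. By Duhamel's formula, $w_\lambda=\int_0^\lambda U_{\lambda'}G\,d\lambda'$ solves

$$w_\lambda=\int_0^\lambda S_{\lambda-\lambda'}(G-\sigma w_{\lambda'})\,d\lambda'. \tag{3.1}$$

By Lemma 3.2, there is $\delta\le1$ with $\delta^{-1}\lesssim1$ for which the right-hand side has Lipschitz constant at most $1/2$ on both $L^\infty(0,\delta;\mathcal H)$ and $L^\infty(0,\delta;L^2)$. Hence $\|w_\lambda\|_a\lesssim\|G\|_a$ for $\lambda\le\delta$. Put $\psi=w_\delta$. Applying $S_\lambda$ to the formula (3.1) for $w_\delta$ and using Lemma 3.2 again gives

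$$\|S_\lambda\psi\|_a\lesssim(1+\lambda)^{1/2}\|G\|_a\qquad(\lambda\ge0). \tag{3.2}$$

We next treat long rays. Since

$$D_\lambda\,S_\lambda\psi=\int_0^\lambda S_{\lambda'}\big(\sigma\,S_{\lambda-\lambda'}\psi\big)\,d\lambda',$$

Lemma 3.2 and (3.2) yield $\|D_\lambda S_\lambda\psi\|_a\lesssim(1+\lambda)^{3/2}\|G\|_a$.

Write $\phi=S_\lambda\psi$ and $D=D_\lambda$. Let $\tilde\phi,\tilde D$ be their values at the same $(t,x)$ and a second direction. Pointwise,

$$\begin{aligned}|e^{-D}\phi-e^{-\tilde D}\tilde\phi|&\le e^{-\sigma_0\lambda}\big(|\phi-\tilde\phi|+|D-\tilde D|\,|\phi|\big)\\&\le e^{-\sigma_0\lambda}\big((1+M\lambda)|\phi-\tilde\phi|+|D\phi-\tilde D\tilde\phi|\big).\end{aligned}$$

Therefore $\|U_\lambda\psi\|_a\lesssim e^{-\sigma_0\lambda}(1+\lambda)^{3/2}\|G\|_a$. Summing $w=\sum_{n\ge0}U_{n\delta}\psi$ bounds $\|w\|_a$, and the equation bounds $\|\mathcal Tw\|_a$. ∎

We can now show that the distance to equilibrium controls the angular regularity.

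**Theorem 3.4** (Reverse Poincaré inequality). *Assume* (a) *on $\mathbb R\times\mathbb T^d$. Let $h\in L^2$, $F\in\mathcal H$ and an isotropic $B\in L^2$ satisfy $\mathcal Th=\sigma(B-h)+F$ for $t\in\mathbb R$. Let $B_\flat$ be the part of $B$ with frequencies $|\zeta|\le1$, and put $w=h-B_\flat$. Then*

$$\|\min(1,|\zeta|)\hat B\|+\|w\|_a+\|\mathcal Tw\|_a\lesssim\|h-B\|+\|F\|_a .$$

*Proof.* Pointwise, $\min(1,|z|)|\hat B|\le|\hat h-\hat B|+|z\hat h|$. Moreover,

$$\min(1,|z|)\ge\min(1,|\zeta|)\min(1,|z|/|\zeta|).$$

By compactness in $\zeta/|\zeta|$, the last factor has $L^2(\mathbb S)$ norm at least $c>0$. Since $\|\mathcal Th\|\le M\|h-B\|+\|F\|$, this bounds the first term.

Next,

$$\mathcal Tw+\sigma w=\sigma(B-B_\flat)-\mathcal TB_\flat+F .$$

The first two terms on the right have degree at most one, and their norms are at most $C\|\min(1,|\zeta|)\hat B\|$. Proposition 3.3 gives the result. ∎

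**Corollary 3.5.** *Assume* (a). *Let $h$ solve* (2.2) *for $t>0$, with $F\in\mathcal H$ and with $h(0)\in H^1(\mathbb T^d\times\mathbb S)$ of mean zero. Then $h$ is square integrable on $t>0$. There is $w\in\mathcal H$ such that $h-w$ is isotropic for $t>0$ and*

$$\|(I-\Pi)h\|_a+\|w\|_a+\|\mathcal Tw\|_a\lesssim\varepsilon\|h(0)\|_{H^1}+\|F\|_a .$$

*Proof.* Fix $T<\infty$. Put $B=\Pi h$ on $(0,T)$, and put $B=0$, $\sigma=\sigma_0$ at all other times.

For $t<0$, continue $h$ by $e^{t/\varepsilon^2}h(0,x-t\Omega/\varepsilon,\Omega)$. This continuation satisfies $\mathcal Th=h$, which corresponds to the source $(1+\sigma_0)h$. Its $\mathcal H$ norm is at most $C\varepsilon\|h(0)\|_{H^1}$. For $t>T$, continue $h$ by solving $\mathcal Th+\sigma_0h=0$. This part has $L^2$ norm at most $C\varepsilon\|h(T)\|$.

By (2.3), the right-hand side in Theorem 3.4 is at most $C(\varepsilon\|h(0)\|_{H^1}+\|F\|_a)$ for every $T$. The spatial mean of $B$ vanishes, and $|\zeta|\ge\varepsilon$ for $k\ne0$. Hence $\varepsilon\|B\|$ is bounded independently of $T$, and $h\in L^2$. We may now take $T=\infty$ and use $(I-\Pi)h=(I-\Pi)w$. ∎

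**Remark 3.6.** Theorem 3.4 also applies to nonlinear problems. Consider a bounded nonnegative solution of grey thermal radiative transfer,

$$\mathcal Tf=\sigma(\Theta^4-f),\qquad\varepsilon^2\partial_t\Theta=\sigma(\Pi f-\Theta^4),$$

with $f(0)\in H^1$ and an opacity $\sigma(x,\Theta)$ obeying (a). The entropy $\int(f^2/2+\Theta^5/5)$ is dissipated at the rate $\varepsilon^{-2}\int\sigma(f-\Theta^4)^2$, so $\|f-\Theta^4\|\le C\varepsilon$. The continuation above, with $B=\Theta^4$, gives $\|(I-\Pi_N)f\|\lesssim\varepsilon N^{-a}$. No regularity of the temperature is needed.

## 4. Error analysis of the guarded GAP scheme

A Galerkin method needs more than approximability in $L^2$. The approximant must also have a small transport residual with zero angular mean. We therefore define

$$A_N(h)=\inf\{\|e\|+\|\mathcal Te\|:\ \Pi\mathcal Te=0,\ h-e\text{ has degree}\le N\text{ for }t>0\},$$

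where $e$ is defined for all $t\in\mathbb R$. This is a seminorm that vanishes on functions of degree at most $N$, and $E_{r_N}(h)\le A_N(h)$.

**Lemma 4.1** (Mean correction). *If $e,\mathcal Te\in L^2$, there is $\varrho$ of degree at most one such that $\Pi\mathcal T(e-\varrho)=0$ and* $\|\varrho\|+\|\mathcal T\varrho\|\le C(\|e\|+\|\Pi\mathcal Te\|)$.

*Proof.* For $|\zeta|\le1$ take $\hat\varrho=\Pi_1\hat e$. For $|\zeta|>1$ take $\hat\varrho=z\,\Pi(z\hat e)/\Pi(z^2)$. The claims follow because $z$ has degree at most one, $|z|\le\sqrt2|\zeta|$ and $\Pi(z^2)\ge|\zeta|^2/d$. ∎

**Lemma 4.2** (Approximation with small residual). *For $N\ge2$,* $A_N(w)\lesssim N^{-a}(\|w\|_a+\|\mathcal Tw\|_a)$.

*Proof.* Let $n=\lfloor N/2\rfloor$ and $G=(1+\mathcal T)w$. Fix $(\tau,k)$ with $k\neq0$, and write $\mu=\cos\theta=k\cdot\Omega/|k|$. The linear function $1+iz$ of $\mu$ has a complex zero $\mu_*$. Let $\cos\theta_*$ be the point of $[-1,1]$ nearest to $\mu_*$.

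Among the Chebyshev angles $\theta_j=(2j-1)\pi/(2n)$, choose one with $|\theta_j-\theta_*|\le\pi/(2n)$. The corresponding Lagrange polynomial $Q$ has degree $n-1$ and satisfies

$$|Q(\cos\theta)|=\frac{|\sin n(\theta-\theta_j)|\,\sin\theta_j}{n\,|\cos\theta-\cos\theta_j|}.$$

From $\sin\theta_j\le2\sin\frac{\theta+\theta_j}2$ we get $|Q(\cos\theta)|\le\pi\min\big(1,(n|\theta-\theta_j|)^{-1}\big)$. From $\sin\theta_j\ge1/n$ we get

$$|\cos\theta_*-\cos\theta_j|\le(1+\pi/2)\,|\theta_*-\theta_j|\sin\theta_j,$$

and hence $|Q(\cos\theta_*)|\ge c$. All zeros of $Q$ lie in $[-1,1]$, so $|Q(\mu_*)|\ge|Q(\cos\theta_*)|$.

Thus $R=Q/Q(\mu_*)$ satisfies $R(\mu_*)=1$ and $|R|\le C(n\operatorname{dist}(\Omega,P))^{-a}$, where $P$ is the parallel $\theta=\theta_j$. For $k=0$ put $R=0$. Define

$$\hat u=\frac{1-R(\mu)}{1+iz}\,\Pi_n\hat G .$$

The quotient is a polynomial in $\mu$, so $u$ has degree at most $N$. The error $e=w-u$ satisfies

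$$(1+iz)\hat e=(I-\Pi_n)\hat G+R\,\Pi_n\hat G .$$

By Lemma 3.1, $\|e\|+\|\mathcal Te\|\lesssim N^{-a}\|G\|_a$. It remains to take real parts and subtract the correction of Lemma 4.1. ∎

Combining Lemma 4.2 with Corollary 3.5, every $h$ as in that corollary satisfies

$$A_N(h)\lesssim N^{-a}\big(\varepsilon\|h(0)\|_{H^1}+\|F\|_a\big). \tag{4.1}$$

We now convert regularity of the medium into further powers of $\varepsilon/N$.

**Proposition 4.3.** *Assume* (c). *Let $N\ge\max\{55,(m+1)(l_0+1)\}$ and $K=N/\varepsilon$. Suppose that $\sigma$ and a second coefficient $\tilde\sigma$ satisfy* (a) *and, for some $\Lambda\ge1$,*

$$\|\sigma-\tilde\sigma\|_\infty\le\Lambda K^{-s},\qquad\|\nabla_x^j\tilde\sigma\|_\infty\le\Lambda K^{(j-s)_+}\quad(1\le j\le m). \tag{4.2}$$

*Then* $A_N(f)\le C(\Lambda\log N)^\kappa\,\varepsilon^{1+s}N^{-s-1/2}$.

*Proof.* In this proof, $\lesssim$ may also hide powers of $\Lambda$. Let $\tilde f$ solve (2.1) with coefficient $\tilde\sigma$, and put $\tilde g=(I-\Pi)\tilde f$. Corollary 3.5 gives $\|\tilde g\|_a\lesssim\varepsilon$. The difference $f-\tilde f$ solves (2.2) with zero initial value and $F=(\tilde\sigma-\sigma)\tilde g$. By (4.1),

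$$A_N(f-\tilde f)\lesssim\varepsilon K^{-s}N^{-a}. \tag{4.3}$$

For $|\beta|\le m$, the spatial derivative $\partial^\beta\tilde f$ solves (2.2) with coefficient $\tilde\sigma$ and

$$F=-\sum_{0<\beta'\le\beta}\binom{\beta}{\beta'}\,\partial^{\beta'}\tilde\sigma\;\partial^{\beta-\beta'}\tilde g .$$

This is justified by difference quotients. The derivatives of $\tilde\sigma$ of order below $m$ are bounded by $\Lambda$. Corollary 3.5 and induction on $|\beta|$ therefore give

$$\|\partial^\beta\tilde g\|_a\lesssim\varepsilon K^{m-s}\qquad(|\beta|\le m). \tag{4.4}$$

Let $n=\lfloor N/(m+1)\rfloor$ and $\chi_0=I-\Pi$. For $1\le j\le m$, let $\chi_j$ multiply the harmonics of degree $l$ by $\min(1,(l-jn)_+/n)$. Multiplication by $\Omega_i$ changes the degree of a harmonic by one, and $\chi_{j-1}$ is the identity on degrees $l\ge jn$. Hence

$$\|[\chi_j,\Omega_i]u\|_{H^a}\le CN^{-1}\|\chi_{j-1}u\|_{H^a}.$$

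Put $v_{j,\beta}=\chi_j\partial^\beta\tilde f$. For $j\ge1$ and $|\beta|\le m-j$, this function vanishes at $t=0$, because $l_0\le n$. Extended by zero to $t<0$, it satisfies

$$(\mathcal T+\tilde\sigma)v_{j,\beta}=-\varepsilon\sum_i[\chi_j,\Omega_i]\,\partial_i\partial^\beta\tilde f-\sum_{0<\beta'\le\beta}\binom{\beta}{\beta'}\,\partial^{\beta'}\tilde\sigma\;v_{j,\beta-\beta'} .$$

Proposition 3.3 and induction on $|\beta|$ yield

$$\max_{|\beta|\le m-j}\big(\|v_{j,\beta}\|_a+\|\mathcal Tv_{j,\beta}\|_a\big)\lesssim\frac\varepsilon N\max_{|\beta|\le m-j+1}\|v_{j-1,\beta}\|_a .$$

Starting from (4.4) and using $\varepsilon/N=K^{-1}$, we obtain $\|v_{m,0}\|_a+\|\mathcal Tv_{m,0}\|_a\lesssim\varepsilon K^{-s}$.

Since $\tilde f-v_{m,0}$ has degree at most $N$, Lemma 4.2 gives $A_N(\tilde f)\lesssim\varepsilon K^{-s}N^{-a}$. We add (4.3) and choose $a=1/2-1/\log N$, for which $N^{-a}=\mathrm eN^{-1/2}$. ∎

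**Theorem 4.4** (Upper bound on the rank). *Assume* (a)–(c). *There are $C,\kappa,r_0$, depending only on $d,s,\sigma_0,M$ and $f_0$, such that for all $r\ge r_0$ and $0<\varepsilon\le1$,*

$$E_r(f)\le A_N(f)\le C\varepsilon^{1+s}r^{-\alpha}\log^\kappa r,$$

*where $N$ is the largest integer with $r_N\le r/2$.*

*Proof.* For $s=0$, take $\tilde\sigma=\sigma_0$. For $s>0$, mollify $\sigma$ in $x$ at scale $1/K$, using a kernel whose moments of orders $1,\dots,m$ vanish. Then (4.2) holds with $\Lambda$ depending only on $d,s,M$. Since $K\ge N$, we have $\sigma_0/2\le\tilde\sigma\le2M$ for large $r$. Proposition 4.3 applies, and $N$ is comparable to $r^{1/(d-1)}$. ∎

**Theorem 4.5** (Global error of the guarded GAP scheme). *Assume* (a)–(c) *and $r\ge r_0$. For every time grid $t_n\to\infty$ and every $0<\varepsilon\le1$, the solution $y$ of Algorithm 2.1 satisfies*

$$|||f-y|||\le C\varepsilon^{-1}A_N(f)\le C\varepsilon^sr^{-\alpha}\log^\kappa r .$$

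*The first inequality requires only* (a) *and $l_0\le N$.*

*Proof.* Let $e$ be admissible in the definition of $A_N(f)$. Integrating $\varepsilon^2\frac d{dt}\|e(t)\|^2=2\langle\mathcal Te(t),e(t)\rangle$ shows that $|||e|||\le C\varepsilon^{-1}(\|e\|+\|\mathcal Te\|)$.

The function $u=f-e$ is continuous in time and has degree at most $N$. Its angular range therefore lies in every $\mathbf V_n$. On $(t_n,t_{n+1})$, the difference $v=y-u$ satisfies

$$\mathcal P_{\mathbf V_{n+1}}\big[\mathcal Tv+\sigma(I-\Pi)v\big]=\mathcal P_{\mathbf V_{n+1}}F,\qquad F=\mathcal Te+\sigma(I-\Pi)e .$$

Since $\Pi F=0$, testing with $v$ gives

$$\varepsilon^2\frac d{dt}\|v(t)\|^2+\sigma_0\|(I-\Pi)v(t)\|^2\le\sigma_0^{-1}\|F(t)\|^2 .$$

At $t_n$, the function $v$ is replaced by $\mathcal P_{\mathbf V_{n+1}}v$, which does not increase its norm. Also $v(0)=e(0)$. Summing over all steps gives $|||v|||\le C(\|e(0)\|+\varepsilon^{-1}\|F\|)$, and the claim follows from $f-y=e-v$. ∎

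The bound contains no time-step term, because changing the basis never moves the numerical solution away from $u$.

## 5. A lower bound for all low-rank methods

We now show that no choice of bases does substantially better. The idea is to resample one frequency band of the medium and prove that the resulting change in the solution has high rank.

For the next three statements, fix $0<\gamma<1$, a nonzero $f_0\in H^1$ of mean zero, and a time-independent $\sigma\ge\sigma_0$ with $\|\sigma\|_{C^\gamma}\le M$. Constants depend on $\sigma$ only through $\sigma_0,M,\gamma$. Let $g=(I-\Pi)f$, extended by zero to $t<0$, so that $\|g\|\le C\varepsilon$. For a bounded function $p(x)$, define

$$\varphi_p=(\mathcal T+\sigma)^{-1}(\sigma pg).$$

**Lemma 5.1** (Linearization). *Let $\|p\|_\infty\le1$, and let $f^p$ be the solution with coefficient $\sigma e^p$. For $N\ge1$,*

$$\|(I-\Pi_N)(f^p-f+\varphi_p)\|\lesssim N^{-a}\big(\|\varphi_p\|+\varepsilon\|p\|_\infty^2\big).$$

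*Proof.* Put $h=f^p-f$ and $g^p=(I-\Pi)f^p$, extended by zero to $t<0$. Then $h$ solves (2.2) with source $-\sigma(e^p-1)g^p$. Corollary 3.5 gives $h\in L^2$, $\|g^p\|_a\lesssim\varepsilon$ and $\|g^p-g\|_a\lesssim\varepsilon\|p\|_\infty$. The source therefore equals $-\sigma pg+F_0$, with $\Pi F_0=0$ and $\|F_0\|_a\lesssim\varepsilon\|p\|^2_\infty$.

Since $\Pi g=0$, we have $\Pi\mathcal T\varphi_p=-\sigma\Pi\varphi_p$. Lemma 4.1 provides $\varrho$ with $\Pi\mathcal T\varrho=-\sigma\Pi\varphi_p$ and $\|\varrho\|+\|\mathcal T\varrho\|\le C\|\varphi_p\|$. The function $\psi=h+\varphi_p-\varrho$ solves (2.2) on the whole time axis with

$$F=F_0-\sigma\Pi\varphi_p-\mathcal T\varrho-\sigma(I-\Pi)\varrho,\qquad\Pi F=0 .$$

The last three terms have degree at most two, so $\|F\|_a\lesssim\|\varphi_p\|+\varepsilon\|p\|_\infty^2$. Testing with $\psi$ gives $\|(I-\Pi)\psi\|\le C\|F\|$. Theorem 3.4 with $B=\Pi\psi$ then gives $\|(I-\Pi_N)\psi\|\lesssim N^{-a}\|F\|_a$. Finally, $(I-\Pi_N)\varrho=0$. ∎

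**Lemma 5.2** (Test function). *There is a finite family of smooth functions $X_i(x),V_i(\Omega)$, independent of $\varepsilon$, and a function $\Psi=\sum_i\Psi_i(t)X_iV_i$ on $t\in\mathbb R$, such that*

$$\langle\sigma g,\Psi\rangle\ge c\varepsilon^2,\qquad\sum_i\big(\|\Psi_i\|+\varepsilon^2\|\Psi_i'\|\big)\le C\varepsilon .$$

*Proof.* The norm $\|f(t)\|$ is nonincreasing and square integrable, so it tends to zero. The energy identity gives $\langle\sigma g,g\rangle=\varepsilon^2\|f_0\|^2/2$.

Applying (2.3) to a spatial difference of $f$ gives $\|g(\cdot+\xi)-g\|\le C\varepsilon|\xi|^\gamma$ for $|\xi|\le1$. Corollary 3.5 gives $\|g\|_{1/4}\le C\varepsilon$. Let $P_J$ project onto Fourier modes $|k|\le J$ and degrees at most $J$. Then $\|g-P_Jg\|\le C\varepsilon(J^{-\gamma}+J^{-1/4})$, and we can fix $J$ so that $\langle\sigma g,P_Jg\rangle\ge\varepsilon^2\|f_0\|^2/4$.

Take $\Psi=P_J(I-\Pi)w$, with $w$ from Corollary 3.5. For $t>0$ it equals $P_Jg$. The required bounds follow from $\|w\|+\|\mathcal Tw\|\le C\varepsilon$ and $\varepsilon^2\partial_tw=\mathcal Tw-\varepsilon\Omega\cdot\nabla_xw$. ∎

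From now on, a *Gaussian field* is a real, centered, stationary Gaussian field on $\mathbb T^d$. Its Fourier coefficients with $k\ne0$ are circularly symmetric, and they are independent apart from conjugate symmetry.

**Proposition 5.3** (High rank of the linear response). *Let $p$ be a Gaussian field with frequencies in $K\le|k|<2K$, where $\mathbb E|\hat p_k|^2$ is comparable to $K^{-d}$. Put $\nu=\varepsilon K$. For every $\eta>0$ there are $c_\eta,C_\eta,\nu_0>0$ such that, if $\nu\ge\nu_0$, with probability at least $1-\eta$,*

$$\|\varphi_p\|\le C_\eta\varepsilon\nu^{-1/2},\qquad E_r(\varphi_p)\ge c_\eta\varepsilon\nu^{-1/2}\quad\text{for all }r\le c_\eta\nu^{d-1}.$$

*Proof.* *Step 1: size of $\varphi_p$.* For a function $h$ on $\mathbb R$, put $\hat h(\xi)=\int e^{-i\lambda\xi}h(\lambda)\,d\lambda$. For any $\Omega$, at most $CK^d/\nu$ lattice points with $|k|\le2K$ have $\varepsilon k\cdot\Omega$ in a given unit interval. Sobolev's inequality on each unit interval therefore gives

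$$K^{-d}\sum_{|k|\le2K}|\hat h(\varepsilon k\cdot\Omega)|^2\le\frac C\nu\int(1+\lambda^2)|h(\lambda)|^2d\lambda . \tag{5.1}$$

At each $(t,x,\Omega)$ we have

$$\varphi_p=\sum_k\hat p_k\,e^{ik\cdot x}\,\hat h(\varepsilon k\cdot\Omega),\qquad h(\lambda)=1_{\lambda>0}\,e^{-D_\lambda}S_\lambda(\sigma g).$$

Hence $\mathbb E\|\varphi_p\|^2\le C\|g\|^2/\nu\le C\varepsilon^2/\nu$. Markov's inequality gives the first claim with probability $1-\eta/2$.

*Step 2: a dual field.* Let $\chi\ge0$ be smooth, radial, nonzero and supported in $1<|\xi|<2$. Define a real field $q$ by

$$\hat q_k=K^{-d}\chi(k/K)\,\frac{\hat p_k}{|\hat p_k|\;\mathbb E|\hat p_k|}.$$

Then $|\hat q_k|\le CK^{-d/2}$ and $\mathbb E[\hat p_k\overline{\hat q_{k'}}]=K^{-d}\chi(k/K)\delta_{kk'}$. For $b\in C_c^\infty(\mathbb R)$, put

$$Z_b(x,\Omega)=\int b(\lambda)\,q(x-\varepsilon\lambda\Omega)\,d\lambda .$$

We have $\mathcal TZ_b=Z_{b'}$. Choose $0\le b\le1$, supported in $(-\delta,\delta)$ and equal to one on $[-\delta/2,\delta/2]$, where $\delta\le1$ is fixed below. By (5.1),

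$$\|Z_b\|\le C(\delta/\nu)^{1/2},\qquad\|Z_{b'}\|\le C_\delta\nu^{-1/2}.$$

Regard $Z_{b'}$ as an integral operator from $L^2(\mathbb S)$ to $L^2(\mathbb T^d)$. It maps $v$ to the convolution $q*H$, where in polar coordinates

$$H(\varepsilon\lambda\Omega)=c_d\,\varepsilon^{-d}\lambda^{1-d}\big(b'(\lambda)v(\Omega)+b'(-\lambda)v(-\Omega)\big),\qquad\lambda>0 .$$

This kernel is supported in the unit ball, and $b'$ vanishes near zero. Hence $\|H\|\le C_\delta\varepsilon^{-d/2}\|v\|$. Parseval's identity gives

$$\|Z_{b'}\|_{\rm op}\le C_\delta K^{-d/2}\varepsilon^{-d/2}=C_\delta\nu^{-d/2}. \tag{5.2}$$

*Step 3: a large pairing.* Let $\mathcal I=\langle\sigma pg,\Psi Z_b\rangle$. By Poisson summation,

$$\mathbb E[pZ_b]=\int b(\lambda)\sum_{n\in\mathbb Z^d}\hat\chi\big(K(\varepsilon\lambda\Omega+2\pi n)\big)d\lambda=\frac1\nu\Big(c_\chi+O\big((\delta\nu)^{-1}\big)\Big),$$

uniformly in $(x,\Omega)$. The main term comes from $n=0$, and

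$$c_\chi=\int_{\mathbb R}\hat\chi(\lambda\Omega)\,d\lambda=2\pi\int_{\Omega^\perp}\chi>0$$

does not depend on $\Omega$. By Lemma 5.2, $\mathbb E\mathcal I\ge c\varepsilon^2/\nu$ when $\delta\nu$ is large, with $c$ independent of $\delta$.

To bound the variance, put $Y=\int\sigma g\Psi\,dt$, so that $\|Y\|\le C\varepsilon^2$. Then

$$\mathcal I=\sum_{k,k'}\hat p_k\hat q_{k'}m_{kk'},\qquad m_{kk'}=\iint e^{i(k+k')\cdot x}\,\hat b(\varepsilon k'\cdot\Omega)\,Y\,d\Omega\,dx .$$

Bessel's inequality in $k$, the Cauchy–Schwarz inequality in $\Omega$ and (5.1) give $\sum|m_{kk'}|^2\le C\varepsilon^4K^d/\nu$. Each product $\hat p_k\hat q_{k'}$ has second moment at most $CK^{-2d}$. It is uncorrelated with all other products except those obtained by sign changes and exchange of $k$ and $k'$. Consequently,

$$\operatorname{Var}\mathcal I\le C\varepsilon^4K^{-d}\nu^{-1}\le C\varepsilon^4\nu^{-3}.$$

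For large $\nu$, Chebyshev's inequality gives $\mathcal I\ge c\varepsilon^2/(2\nu)$ with probability $1-\eta/2$.

*Step 4: conclusion.* Since $\sigma pg=(\mathcal T+\sigma)\varphi_p$, integration by parts gives

$$\mathcal I=\langle\varphi_p,(\sigma\Psi-\mathcal T\Psi)Z_b\rangle-\langle\varphi_p,\Psi Z_{b'}\rangle .$$

The first term is at most $C\varepsilon(\delta/\nu)^{1/2}\|\varphi_p\|$ in modulus.

In the second term, split $\varphi_p(t)$ into its best rank-$r$ approximation and the remainder. The approximation has trace norm at most $\sqrt r\,\|\varphi_p(t)\|$. By (5.2),

$$\|\Psi(t)Z_{b'}\|_{\rm op}\le C_\delta\nu^{-d/2}\sum_i|\Psi_i(t)| .$$

Integrating in time and using Step 1, we find

$$\frac{c\,\varepsilon^2}{2\nu}\le C_\eta\frac{\varepsilon^2}\nu\Big(C\delta^{1/2}+C_\delta\sqrt{r/\nu^{d-1}}\Big)+C_\delta\,\varepsilon\nu^{-1/2}E_r(\varphi_p).$$

We choose $\delta$ small and then $r/\nu^{d-1}$ small, so that the first term on the right is at most half the left-hand side. ∎

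We now consider the log-normal medium

$$\sigma=\bar\sigma e^{G},\qquad c_1|k|^{-d-2s}\le\mathbb E|\hat G_k|^2\le c_2|k|^{-d-2s}\quad(k\ne0), \tag{5.3}$$

where $G$ is a Gaussian field, $\hat G_0=0$, and $\bar\sigma,s,c_1,c_2>0$ are arbitrary.

Let $G_K$ be the part of $G$ with frequencies $K\le|k|<2K$. The standard bound for random trigonometric polynomials [22] gives

$$\mathbb E\|G_K\|_\infty\le CK^{-s}\log(2K)\qquad(K\ge1). \tag{5.4}$$

By Bernstein's inequality, $\mathbb E\|G\|_{C^\gamma}<\infty$ for every $\gamma<s$.

**Theorem 5.4** (Sharp rank law). *Let $\sigma$ be given by* (5.3), *and let $f_0$ be nonconstant and satisfy* (c). *For every $\eta>0$ there are $c,C,\kappa,r_0>0$ with the following property. For each $0<\varepsilon\le1$ and $r\ge r_0$, with probability at least $1-\eta$,*

$$c\,\varepsilon^{1+s}r^{-\alpha}\le E_r(f)\le C\varepsilon^{1+s}r^{-\alpha}\log^\kappa(r/\varepsilon).$$

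*On the same event, every function $y$ of rank at most $r$ at each time satisfies*

$$|||f-y|||\ge c\,\varepsilon^sr^{-\alpha},$$

*while the guarded GAP scheme satisfies* $|||f-y|||\le C\varepsilon^sr^{-\alpha}\log^\kappa(r/\varepsilon)$.

*Proof.* It suffices to obtain a failure probability bounded by a fixed multiple of $\eta$.

*Upper bounds.* By (5.4) and Markov's inequality, with probability $1-\eta$ we have

$$\|G_{2^j}\|_\infty\le C_\eta(j+1)^32^{-js}\qquad\text{for all }j\ge0 .$$

Let $K=N/\varepsilon$ and $\tilde\sigma=\bar\sigma\exp\big(\sum_{2^j\le K}G_{2^j}\big)$. On this event, $\sigma$ and $\tilde\sigma$ satisfy (a) with constants depending only on $\eta$ and the parameters in (5.3). Bernstein's inequality and the chain rule give (4.2) with $\Lambda\le C\log^\kappa K$. Proposition 4.3 and the first inequality of Theorem 4.5 prove both upper bounds.

*Lower bounds.* Put $\nu=\nu_1r^{1/(d-1)}$ and $K=\nu/\varepsilon$, with $\nu_1$ large. Split $G=G^0+G^1$, where $G^1=G_K$. Let $G^2$ be an independent copy of $G^1$.

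Fix $0<\gamma<\min(s,1)$. Jensen's inequality gives $\mathbb E\|G^0\|_{C^\gamma}\le\mathbb E\|G\|_{C^\gamma}$. Thus $\|G^0\|_{C^\gamma}\le C_\eta$ with probability $1-\eta$. We condition on such a $G^0$ and apply the preceding results with base coefficient $\bar\sigma e^{G^0}$ and base solution $f^0$.

Let $f^i$ be the solution for $\bar\sigma e^{G^0+G^i}$, $i=1,2$. Then $f^1=f$, and $f^1,f^2$ are conditionally independent and identically distributed.

Apply Proposition 5.3 to $K^sG^1$, $K^sG^2$ and $K^s(G^1-G^2)$, and use (5.4). With conditional probability at least $1-\eta^2$,

$$\|G^i\|_\infty\le CK^{-s}\log K\le1,\qquad\|\varphi_{G^i}\|\le C\varepsilon K^{-s}\nu^{-1/2},$$

and

$$E_{r'}(\varphi_{G^1}-\varphi_{G^2})\ge c\,\varepsilon K^{-s}\nu^{-1/2}\qquad(r'\le c\nu^{d-1}).$$

Choose $N=\lfloor c'\nu\rfloor$ with $c'$ small, and $\nu_1$ large, so that $r'=2r+r_N$ is admissible. With $R_i=f^i-f^0+\varphi_{G^i}$ we have

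$$\varphi_{G^1}-\varphi_{G^2}=f^2-f^1+R_1-R_2 .$$

Fix $a\in[1/4,1/2)$ with $a>(1-s)/2$. Lemma 5.1 gives

$$c\,\varepsilon K^{-s}\nu^{-1/2}\le E_r(f^1)+E_r(f^2)+C\varepsilon K^{-s}\nu^{-a}\big(\nu^{-1/2}+K^{-s}\log^2K\big).$$

Since $K\ge\nu$, we have $K^{-s}\log^2K\le C\nu^{-s/2}$. For large $\nu_1$, the last term is therefore at most half the left-hand side.

Consequently, the two events $E_r(f^i)<c\varepsilon K^{-s}\nu^{-1/2}/4$ occur together with conditional probability at most $\eta^2$. They are independent and equally likely, so each has conditional probability at most $\eta$. The identity

$$\varepsilon K^{-s}\nu^{-1/2}=\nu_1^{-s-1/2}\,\varepsilon^{1+s}r^{-\alpha}$$

gives the lower bound on $E_r(f)$.

Finally, if $y$ has rank at most $r$, then $\Pi f+(I-\Pi)y$ has rank at most $r+1$. Thus $|||f-y|||\ge\varepsilon^{-1}E_{r+1}(f)$, and we use the bound just proved with $r+1$ in place of $r$. ∎

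**Corollary 5.5.** *For every $s\ge0$ and $\sigma_0<M$, neither the exponent of $\varepsilon$ nor that of $r$ can be improved in Theorem 4.4 or Theorem 4.5.*

*Proof.* Take (5.3) with any exponent $s'>s$, with $\sigma_0<\bar\sigma<M$, and with small variance. Then (a) and (b) hold with probability at least $3/4$. Theorem 5.4 with $\eta=1/4$ therefore produces, for each $\varepsilon$ and $r\ge r_0$, an admissible medium obeying the lower bounds with exponent $s'$. Let $s'\downarrow s$. ∎

**Remark 5.6.** We have not determined whether the logarithms are necessary. Special media, such as layered ones, can have faster singular value decay than (1.1), and adaptive bases may then be advantageous. The convergence theorem concerns the guarded scheme with an exact K-step and no spatial discretization. It makes no claim about the unmodified GAP scheme.
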